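\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mbox{\it\pounds}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Integrability and Classification of Multi-Dirac Structures\\ with Arbitrary Singularities}
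\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the integrable multi-Dirac structures of degree $n+1\ge 2$ up to gauge transformations, with no regularity hypothesis. We first show that the corank of the characteristic distribution is either constant or jumps between the two values $0$ and $n+2$. It follows that every higher Dirac structure in the sense of Zambon comes from an integrable multi-Dirac structure, as he expected, and we obtain an integrability criterion that holds at singular points. Next, we prove a splitting theorem for all involutive isotropic subbundles of $TM\oplus\Lambda^{n+1}T^*M$. It shows that a singular multi-Dirac structure is locally the extended graph of a form $dz^1\wedge\cdots\wedge dz^{n+2}/f(z)+B$, with $B$ smooth and closed, and that a Nambu structure of top degree is a complete local invariant. We then solve the global problem: a prescribed singular part is realized exactly when a cohomology class of degree $n+3$ vanishes, and its realizations are counted in degree $n+2$. We also relate the field equations of any integrable multi-Dirac structure to a Hamilton-Pontryagin action. Examples show that the canonical structure of field theory has a natural singular extension, that the obstruction can be nonzero, and that degenerate poles can survive all small perturbations.
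\end{abstract}

\tableofcontents

\section{Introduction}

We first recall what is known about the structure of Dirac and multi-Dirac manifolds, and then describe what this paper adds.

\paragraph{Dirac Structures and Their Singularities.}

A Dirac structure in the sense of \cite{Courant1990} partitions a manifold into presymplectic leaves. Where the dimension of the leaves is constant, the structure is a foliation with a leafwise closed two-form. The points where the dimension jumps require more work. They were treated by \cite{Weinstein1983} for Poisson structures, and by \cite{DuWa2008}, \cite{Blohmann2017} and \cite{BLM2019} for Dirac structures. The outcome is that a Dirac structure is locally a gauge transform of the product of a tangent bundle with a Poisson manifold, which can be arbitrary and of any dimension. Related decompositions of Loday brackets are given by \cite{Lima2026}.

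\paragraph{Multi-Dirac Structures in Field Theory.}

\cite{VYM2010} introduced multi-Dirac structures in order to write the implicit Euler-Lagrange equations of a field theory on an $(n+1)$-dimensional spacetime in intrinsic form; see also \cite{VYL2011,VYL2012}. Such a structure is a sequence of bundles $D_r\subset\Lambda^rTM\oplus\Lambda^{n+2-r}T^*M$. Their Theorem~4.5 states that the graph of an $(n+2)$-form is integrable if and only if the form is closed. Their Proposition~6.4 allows in addition a constraint distribution of constant rank, and their Theorem~5.2 identifies the field equations of the canonical graph with those of the Hamilton-Pontryagin principle.

\paragraph{Higher Dirac Structures and the Regular Theory.}

\cite{Zambon2012} defined a higher Dirac structure to be an involutive Lagrangian subbundle $L\subset TM\oplus\Lambda^{n+1}T^*M$, and called it \emph{regular} if its projection to $TM$ has constant rank. He described all regular structures (his Theorem~3.12) and proved that $D\mapsto D_1$ is a bijection between regular integrable multi-Dirac structures and regular higher Dirac structures (his Theorem~4.5). In a footnote to his introduction he suggests that regularity is probably unnecessary. He also computed the rank of $L$ and used it to describe the non-regular structures when $\dim M=n+2$ (his Corollary~3.10 and Example~3.11).

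\cite{BMR2019} weakened the Lagrangian condition so as to include the higher Poisson structures of \cite{BCI2015}, and described involutive isotropic subbundles one leaf at a time. \cite{dLIL2025} developed a graded version of that theory. In their account, $D\mapsto D_1$ is a bijection onto those higher Dirac structures whose graded orthogonals are smooth subbundles. To our knowledge, these works leave open whether that condition always holds, and no normal form or classification at singular points is available when $n\geq1$ and $\dim M>n+2$.

\paragraph{Results.}

Let $n\ge1$ and put $q=n+2$. We prove the following statements, none of which assumes regularity.
\begin{itemize}
\item[(1)] On a connected manifold, the corank of the projection of $D_1$ to $TM$ is constant or takes only the values $0$ and $q$. The map $D\mapsto D_1$ is a bijection from all integrable multi-Dirac structures to all higher Dirac structures (Theorems~\ref{thm:type} and~\ref{thm:equiv}).
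\item[(2)] Near a singular point, an almost multi-Dirac structure is given by a function, a decomposable $q$-form and an arbitrary $q$-form. Integrability amounts to three explicit equations on these data (Theorem~\ref{thm:criterion}).
\item[(3)] Every involutive isotropic subbundle splits locally, with a transverse factor that is unique up to equivalence (Theorem~\ref{thm:split}). For a singular multi-Dirac structure this factor is a $q$-vector field on $\R^q$, whatever the dimension of $M$, and it is a complete invariant of the germ (Theorem~\ref{thm:local}).
\item[(4)] Globally, a singular structure is classified by its polar part and an element of an affine space over a cohomology group of degree $q$. A polar part occurs if and only if a class of degree $q+1$ vanishes (Theorem~\ref{thm:global}). For simple poles the classification is explicit and unobstructed (Theorem~\ref{thm:simple}).
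\end{itemize}
Theorems~\ref{thm:local} and~\ref{thm:global} are the main results. We classify up to gauge transformations by closed or exact forms. Without them, the problem would contain the classification of all closed $q$-forms.

\paragraph{Sources of the Methods.}

The pointwise linear algebra and the regular case are due to \cite{Zambon2012}, and we include short proofs for completeness. The existence part of the splitting theorem carries over to higher degree the induction used by \cite{Blohmann2017} for Dirac structures. Our characteristic line is a truncated analogue of the pure spinor with which he studies removable singularities. The invariants of simple poles extend those found by \cite{Radko2002} on surfaces and by \cite{MT2004} for $\dim M=q$. They are obtained as in the Mazzeo-Melrose decomposition of logarithmic forms (see \cite{Melrose1993}).

\paragraph{Layout of the Paper.}

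Conventions and linear algebra are collected in \S2. Integrability is treated in \S3, the local classification in \S4 and the global classification in \S5. In \S6 we derive the field equations of an arbitrary integrable structure. Examples are given in \S7 and remaining questions in \S8. The appendix contains the proofs of the algebraic lemmas.

\section{The Geometry of Graded Pontryagin Bundles}

This section fixes notation and reviews known material. Throughout, $n\ge1$ and
\[
q:=n+2\ge3 .
\]
All objects are smooth. Unless stated otherwise, $M$ is a connected manifold of dimension $m\ge q$.

\paragraph{Pairings and Brackets.}

We use the convention $\ii_{\cX\wedge\cY}=\ii_\cY\ii_\cX$. For multivector fields $\cX$ and $\cY$ of degrees $r$ and $s$ we put $\Lie_\cX=\dd\ii_\cX-(-1)^r\ii_\cX\dd$, and we fix the sign of the Schouten-Nijenhuis bracket by
\begin{equation}\label{schouten}
\ii_{[\cX,\cY]}=(-1)^{(r-1)s}\Lie_\cX\ii_\cY-\ii_\cY\Lie_\cX .
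\end{equation}
For $1\le r\le q-1$ let $P_r=\Lambda^rTM\oplus\Lambda^{q-r}T^*M$. When $r+s\le q$, the bundles $P_r$ and $P_s$ are paired by
\[
\pair{(\cX,\alpha),(\cY,\beta)}=\tfrac12\big(\ii_\cY\alpha-(-1)^{rs}\ii_\cX\beta\big),
\]
and $V^{\perp,r}\subset P_r$ denotes the pointwise orthogonal of $V\subset P_s$. We need the {\bfi multi-Courant bracket} only on pairs of orthogonal sections. With the signs used in \cite{dLIL2025}, it is given on such pairs by
\begin{equation}\label{bracket}
\br{(\cX,\alpha),(\cY,\beta)}=\big([\cX,\cY],\,(-1)^{(r-1)s}\Lie_\cX\beta-\ii_\cY\dd\alpha\big).
\end{equation}
For $r=s=1$ this is the Dorfman bracket.

\begin{definition}
An {\bfi almost multi-Dirac structure} of degree $n+1$ is a sequence $D$ of subbundles $D_r\subset P_r$, $1\le r\le q-1$, with $D_r=D_s^{\perp,r}$ whenever $r+s\le q$. It is {\bfi integrable} if $\br{\Gamma(D_r),\Gamma(D_s)}\subset\Gamma(D_{r+s-1})$ whenever $r+s\le q-1$.
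\end{definition}

A subbundle $L\subset P_1$ is {\bfi isotropic} if $L\subset L^{\perp,1}$ and {\bfi Lagrangian} if $L=L^{\perp,1}$. An isotropic subbundle is {\bfi involutive} if its sections are closed under \eqref{bracket}. The projection $\Delta_x\subset T_xM$ of $L_x$ defines the {\bfi characteristic distribution}, and the codimension of $\Delta_x$ is the {\bfi type} at $x$. We use the same terms for $D$ when $L=D_1$.

\paragraph{Gauge Transformations.}

A $q$-form $B$ acts on each $P_r$ by $e^B(\cX,\alpha)=(\cX,\alpha+\ii_\cX B)$. This action preserves the pairings and the characteristic distribution. For orthogonal sections $e_1=(\cX,\alpha)$ and $e_2=(\cY,\beta)$, equations \eqref{schouten} and \eqref{bracket} give
\begin{equation}\label{gauge}
\br{e^Be_1,e^Be_2}=e^B\br{e_1,e_2}-(-1)^r\big(0,\ii_\cY\ii_\cX\dd B\big).
\end{equation}
In particular, closed forms preserve involutivity. Two germs of subbundles are {\bfi equivalent} if they are related by a germ of diffeomorphism followed by some $e^B$ with $\dd B=0$.

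\paragraph{Lagrangian Subspaces.}

For a subspace $\Delta\subset T=T_xM$ with annihilator $\Delta^\circ\subset T^*$, put
\[
D_r(\Delta)=(\Delta\wedge\Lambda^{r-1}T)\oplus\Lambda^{q-r}\Delta^\circ .
\]
The next two lemmas are essentially contained in \cite{Zambon2012}. They are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:straighten}
Let $(v_a,\alpha_a)$, $a=1,\dots,l$, be sections of an isotropic subbundle of $P_1$ over an open set, with the $v_a$ pointwise independent. Then there is a smooth $q$-form $B$ on that set with $\ii_{v_a}B=\alpha_a$ for all $a$. The same holds in a single fiber.
\end{lemma}

\begin{lemma}\label{lem:linear}
The Lagrangian subspaces of $T\oplus\Lambda^{q-1}T^*$ are the spaces $e^BD_1(\Delta)$, where $B\in\Lambda^qT^*$ and the codimension $k$ of $\Delta$ satisfies $k=0$ or $k\ge q-1$. For such $\Delta$ and $r+s\le q$, we have $(e^BD_s(\Delta))^{\perp,r}=e^BD_r(\Delta)$.
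\end{lemma}

The sequences $e^BD_r(\Delta)$ with $\Delta$ of constant rank are the nonholonomic structures of \cite{VYM2010}. By the lemma, the restriction on $k$ has to be added to the hypotheses of their Proposition~6.1.

Given $\Delta_x$, let $K_x^\bullet\subset\Lambda^\bullet T_x^*M$ be the ideal generated by $\Lambda^{q-1}\Delta_x^\circ$. It is zero if $\Delta_x=T_xM$. In a basis adapted to $\Delta_x$ one sees that $K_x^q$ consists of the $q$-forms annihilated by contraction with any two vectors of $\Delta_x$. Likewise, $K_x^{q+1}$ consists of the $(q+1)$-forms annihilated by contraction with any three.

\begin{lemma}\label{lem:stab}
Let $L\subset P_1$ be a Lagrangian subbundle and $B$ a $q$-form.
\begin{itemize}
\item[(a)] $e^BL_x=L_x$ if and only if $B_x\in K_x$.
\item[(b)] If $L$ is involutive, then $e^BL$ is involutive if and only if $(\dd B)_x\in K_x$ for all $x$.
\end{itemize}
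\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}, $(0,\alpha)\in L_x$ if and only if $\ii_v\alpha=0$ for all $v\in\Delta_x$. For (a), apply this to $\alpha=\ii_wB$ with $w\in\Delta_x$. For (b), use \eqref{gauge} and apply it to $\alpha=\ii_{w'}\ii_w\dd B$ with $w,w'\in\Delta_x$.
\end{proof}

\section{Integrability of Multi-Dirac Structures}

In this section we determine how the type can vary, and we deduce an integrability criterion that is valid at every point.

\paragraph{Jumps of the Type.}

For an ordinary Dirac structure the rank of $L$ carries no information about the type. For $n\ge1$ it almost determines the type.

\begin{theorem}\label{thm:type}
Let $L\subset P_1$ be a Lagrangian subbundle. If $\operatorname{rank}L\ne m$, then the type of $L$ is constant and different from $0$ and $q$. If $\operatorname{rank}L=m$, then the type takes values in $\{0,q\}$. In both cases the spaces $L^{\perp,r}$ are smooth subbundles, and they form the unique almost multi-Dirac structure with $D_1=L$.
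\end{theorem}

\begin{proof}
At a point of type $k$, Lemma~\ref{lem:linear} gives
\begin{equation}\label{rank}
\dim L_x^{\perp,r}=\binom mr-\binom kr+\binom k{q-r}.
\end{equation}
For $r=1$ this says that $c(k):=\binom k{q-1}-k$ equals $\operatorname{rank}L-m$. If $k\ge q-1$, then $1\le q-2\le k-1$, and hence
\[
c(k+1)-c(k)=\binom k{q-2}-1>0 .
\]
Moreover $c(0)=c(q)=0$. So on the set of possible types, $c$ vanishes exactly at $0$ and $q$, and takes every other value at most once. This proves the first two claims.

For $1\le r\le q-1$, the right-hand side of \eqref{rank} equals $\binom mr$ both for $k=0$ and for $k=q$. Thus $\dim L_x^{\perp,r}$ is independent of $x$ in all cases. Since $L^{\perp,r}$ is the kernel of a smooth bundle map $P_r\to L^*\otimes\Lambda^{q-1-r}T^*M$, it is a smooth subbundle. The orthogonality relations hold by Lemma~\ref{lem:linear}, and uniqueness follows from $D_r=D_1^{\perp,r}$.
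\end{proof}

When $L$ has rank $m$, we call the closed set $Z$ of points of type $q$ the {\bfi polar set}. Over $M\setminus Z$ the bundle $L$ is the graph of a $q$-form. The type is locally constant on the open dense set $M\setminus\partial Z$, and the points of $\partial Z$ are called {\bfi singular}.

\paragraph{Equivalence with Higher Dirac Structures.}

We recall the regular case and then remove the regularity assumption.

\begin{proposition}[\cite{Zambon2012}]\label{prop:regular}
Let $D_r=e^BD_r(\Delta)$, where $B$ is a smooth $q$-form and $\Delta$ is a distribution of constant corank $k$, with $k=0$ or $k\ge q-1$. Then $D_1$ is involutive if and only if $\Delta$ is involutive and $\dd B$ takes values in $K$. In that case $\br{\Gamma(D_r),\Gamma(D_s)}\subset\Gamma(D_{r+s-1})$ for all $r+s\le q$.
\end{proposition}

\begin{proof}
If $D_1$ is involutive, then so is $\Delta$. We may therefore assume that $\Delta$ is involutive.

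Let $(\cX,\alpha)$ and $(\cY,\beta)$ be sections of $D_r(\Delta)$ and $D_s(\Delta)$. Locally $\cX$ and $\cY$ are sums of products $X_1\wedge\cdots\wedge X_r$ and $Y_1\wedge\cdots\wedge Y_s$ with $X_1,Y_1\in\Gamma(\Delta)$. Every term in the bracket of two such products has one of $X_1$, $Y_1$, $[X_1,Y_1]$ as a factor. The form part of \eqref{bracket} equals $\pm\ii_\cX\dd\beta-\ii_\cY\dd\alpha$. It is annihilated by $\Delta$, because in a foliation chart $\dd\alpha$ and $\dd\beta$ are annihilated by any two vectors of $\Delta$. Hence the sequence $D_r(\Delta)$ is closed under the bracket.

The criterion now follows from Lemma~\ref{lem:stab}(b). If it holds, then $\ii_\cY\ii_\cX\dd B$ is annihilated by $\Delta$, and the last claim follows from \eqref{gauge}.
\end{proof}

\begin{theorem}\label{thm:equiv}
The map $D\mapsto D_1$ is a bijection from the integrable multi-Dirac structures of degree $n+1$ on $M$ to the involutive Lagrangian subbundles of $TM\oplus\Lambda^{n+1}T^*M$.
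\end{theorem}

\begin{proof}
If $D$ is integrable, then $D_1$ is involutive, by the case $r=s=1$ of the definition. In view of Theorem~\ref{thm:type}, it remains to prove the converse. Suppose that $D_1$ is involutive. Near a point where the type is locally constant, Lemmas~\ref{lem:straighten} and~\ref{lem:linear} put $D$ in the form required by Proposition~\ref{prop:regular}. So the bracket of a section of $D_r$ with a section of $D_s$ takes values in $D_{r+s-1}$ on a dense set. As $D_{r+s-1}$ is a subbundle, and hence closed in $P_{r+s-1}$, it does so everywhere.
\end{proof}

From now on we identify $D$ with $D_1$, and we write $\operatorname{rank}D$ for the rank of $D_1$.

\paragraph{The Integrability Criterion.}

By Theorem~\ref{thm:type}, only structures of rank $m$ can fall outside Proposition~\ref{prop:regular}. Let $f$ be a function and $\theta$ a nowhere vanishing, pointwise decomposable $q$-form. Then $\ker\theta$ is a distribution of corank $q$, and we define
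\begin{equation}\label{model}
L(f,\theta)=\{(w+fv,\ \ii_v\theta)\mid w\in\ker\theta,\ v\in TM\}.
\end{equation}
It is enough to let $v$ range over a complement of $\ker\theta$, so this is a smooth subbundle of rank $m$. It is the graph of $\theta/f$ where $f\ne0$, and it is $D_1(\ker\theta)$ where $f=0$. It is therefore Lagrangian. It does not change when $f$ and $\theta$ are multiplied by the same nowhere vanishing function.

\begin{lemma}\label{lem:onefunction}
Let $L$ be a Lagrangian subbundle of type $q$ at $x_0$, and suppose that $\ker\theta\oplus0\subset L$, with $\theta$ as above. Then near $x_0$ we have $L=L(f,\theta)$ for a unique smooth function $f$, and $f(x_0)=0$.
\end{lemma}

\begin{proof}
Let $F=\ker\theta$ and choose a complement $W$ of $F$. By isotropy, the form part of every element of $L$ lies in $\Lambda^{q-1}F^\circ=\{\ii_v\theta\mid v\in W\}$. Hence $L=(F\oplus0)\oplus L'$, where $L'$ is a subbundle of $W\oplus\Lambda^{q-1}F^\circ$ of rank $q$. Since $\Delta_{x_0}=F_{x_0}$, the fiber of $L'$ at $x_0$ is $0\oplus\Lambda^{q-1}F^\circ_{x_0}$. So near $x_0$ we have
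\[
L'=\{(Av,\ii_v\theta)\mid v\in W\}
\]
for a unique smooth endomorphism $A$ of $W$, with $A_{x_0}=0$. Pairing an element with itself gives $\ii_{Av}\ii_v\theta=0$. As $\theta$ is a volume form on $W$, this means $v\wedge Av=0$ for all $v\in W$. Therefore $A=f\,\mathrm{Id}$ with $f=\operatorname{tr}A/q$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $D$ be an almost multi-Dirac structure of rank $m$. Every point has a neighborhood on which $D_1=e^BL(f,\theta)$ for smooth $f$, $\theta$ and $B$. For any such presentation, $D$ is integrable on that neighborhood if and only if
\begin{align}
\ii_{w_1}\big(f\,\dd\theta-\dd f\wedge\theta+f^2\,\dd B\big)&=0,\label{c1}\\
\ii_{w_2}\ii_{w_1}\big(\dd\theta+f\,\dd B\big)&=0,\label{c2}\\
\ii_{w_3}\ii_{w_2}\ii_{w_1}\dd B&=0\label{c3}
\end{align}
for all $w_1,w_2,w_3\in\ker\theta$.
\end{theorem}

\begin{proof}
Near a point of type $0$, $D_1$ is the graph of a form $\Omega$, and we take $f=1$, any $\theta$, and $B=\Omega-\theta$. Let $x_0$ have type $q$. Choose $m-q$ local sections $(v_a,\alpha_a)$ of $D_1$ such that the $v_a(x_0)$ form a basis of $\Delta_{x_0}$. Near $x_0$ the $v_a$ span the kernel of a decomposable $q$-form $\theta$. With $B$ as in Lemma~\ref{lem:straighten}, the bundle $e^{-B}D_1$ contains $\ker\theta\oplus0$, and Lemma~\ref{lem:onefunction} applies.

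By continuity, both involutivity and the system \eqref{c1}--\eqref{c3} hold everywhere as soon as they hold on an open dense set. By Theorem~\ref{thm:equiv}, it therefore suffices to show that they are equivalent on $\{f\ne0\}$ and on the interior of $\{f=0\}$.

On $\{f\ne0\}$, the bundle $D_1$ is the graph of $\Omega=\theta/f+B$, and the form in parentheses in \eqref{c1} is $\Psi=f^2\dd\Omega$. A $(q+1)$-form annihilated by a subspace of codimension $q$ is zero. So \eqref{c1} is equivalent to $\dd\Omega=0$, that is, to involutivity. It also implies the other two equations. Indeed, $\ii_{w_2}\ii_{w_1}(\dd f\wedge\theta)=0$, and $\ii_{w_3}\ii_{w_2}\ii_{w_1}\dd\theta=0$ because $\theta$ is locally a product of one-forms that vanish on $\ker\theta$. Contracting $\Psi$ with two or three vectors of $\ker\theta$ thus gives the left-hand side of \eqref{c2} times $f$, or that of \eqref{c3} times $f^2$.

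On the interior of $\{f=0\}$ we have $D_1=e^BD_1(\ker\theta)$, and \eqref{c1} is trivial. For sections $w_1,w_2$ of $\ker\theta$ we have $\ii_{[w_1,w_2]}\theta=-\ii_{w_2}\ii_{w_1}\dd\theta$. So \eqref{c2} says that $\ker\theta$ is involutive, while \eqref{c3} says that $\dd B$ takes values in $K$. We conclude by Proposition~\ref{prop:regular}.
\end{proof}

The case $f=1$ is Theorem~4.5 of \cite{VYM2010}, and the case $f=0$ is the nonholonomic criterion in corank $q$. No condition is placed on the zero set of $f$.

\section{The Local Classification}

We now turn to normal forms. The first step does not use the Lagrangian condition.

\paragraph{The Splitting Theorem.}

For a map $\varphi:M'\to M$ and a family of subspaces $L\subset P_1$ over $M$, define pointwise
\[
\varphi^!L=\{(v,\varphi^*\alpha)\mid (T\varphi(v),\alpha)\in L\}.
\]
Directly from the definition,
\begin{equation}\label{functor}
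(\varphi\circ\chi)^!L=\chi^!\varphi^!L,\qquad \varphi^!(e^BL)=e^{\varphi^*B}\varphi^!L .
\end{equation}

\begin{theorem}\label{thm:split}
Let $M$ have any dimension $m$, and let $L\subset TM\oplus\Lambda^{q-1}T^*M$ be an involutive isotropic subbundle of type $k$ at $x_0$. There are coordinates $(u,z)\in\R^{m-k}\times\R^k$ centered at $x_0$ in which
\[
L=e^B\,\pr^!L_0,\qquad \pr(u,z)=z .
\]
Here $B$ is a closed $q$-form, and $L_0$ is an involutive isotropic subbundle over a neighborhood of $0\in\R^k$ whose characteristic distribution vanishes at $0$. Two such germs $L$ in dimension $m$ are equivalent if and only if their germs $L_0$ are equivalent.
\end{theorem}

\begin{proof}
We argue by induction on $m-k$, the case $m=k$ being trivial. If $m>k$, choose a local section $(v,\alpha)$ of $L$ with $v(x_0)\ne0$. Choose a flow box $I\times M'$ around $x_0\in\{0\}\times M'$ in which $v=\partial_u$, where $u$ is the coordinate on the interval $I$. Isotropy gives $\ii_{\partial_u}\alpha=0$, so $\alpha$ is a family $\alpha_u$ of forms on $M'$. Put $\beta=\int_0^u\alpha_t\,dt$, regarded as a $(q-1)$-form on $I\times M'$. Then $\ii_{\partial_u}\beta=0$ and $\ii_{\partial_u}\dd\beta=\Lie_{\partial_u}\beta=\alpha$. Thus $\tilde L=e^{-\dd\beta}L$ is involutive and isotropic, and it contains $(\partial_u,0)$.

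By isotropy, the form part of every element of $\tilde L$ is annihilated by $\partial_u$. Hence
\[
\tilde L=\R(\partial_u,0)\oplus L',\qquad L'=\{(w,\gamma)\in\tilde L\mid du(w)=0\},
\]
and $L'_{(u,x')}$ is a subspace of $T_{x'}M'\oplus\Lambda^{q-1}T^*_{x'}M'$ that depends smoothly on $(u,x')$. For a section $e$ of $L'$, the bracket $\br{(\partial_u,0),e}=\partial e/\partial u$ lies in $\tilde L$ and has no $\partial_u$-component, so it lies in $L'$. A local frame of $L'$ therefore satisfies a linear differential equation $\partial e_i/\partial u=\sum_jA_{ij}e_j$, and its span does not depend on $u$.

It follows that $\tilde L$ is the pullback to $I\times M'$ of the isotropic subbundle $L'|_{u=0}$ over $M'$. That subbundle is involutive, since brackets of $u$-independent sections can be computed on $M'$, and it has type $k$ at $x_0$. The induction hypothesis and \eqref{functor} complete the construction.

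An equivalence of two germs $L_0$ and $L_0'$ pulls back to an equivalence of $\pr^!L_0$ and $\pr^!L_0'$. Conversely, suppose that $\Phi^!\pr^!L_0'=e^C\pr^!L_0$, where $\Phi$ is a germ of diffeomorphism fixing the origin and $C$ is closed. Let $\iota(z)=(0,z)$ and $\varphi=\pr\circ\Phi\circ\iota$. The map $T_0\Phi$ identifies the two characteristic subspaces at the origin, and each of them is the kernel of $T\pr$. So $\varphi$ is a local diffeomorphism. Applying $\iota^!$ and using \eqref{functor}, we obtain $\varphi^!L_0'=e^{\iota^*C}L_0$.
\end{proof}

The theorem applies in particular to the weakly Lagrangian structures of \cite{BMR2019}, and so to higher Poisson structures. Their condition is not gauge invariant, and we do not claim that $L_0$ inherits it.

\paragraph{Normal Forms.}

For multi-Dirac structures the transverse factor can be determined completely. We write $d^qz=dz^1\wedge\cdots\wedge dz^q$.

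\begin{theorem}\label{thm:local}
An almost multi-Dirac structure $D$ is integrable if and only if, around each point $x_0$, there are centered coordinates $(u,z)\in\R^{m-k}\times\R^k$ and a closed $q$-form $B$ such that the following holds, where $k$ is the type at $x_0$:
\begin{itemize}
\item[(I)] if $k\ne q$, then $D_1=e^BD_1\big(\operatorname{span}\{\partial/\partial u^a\}\big)$;
\item[(II)] if $k=q$, then $D_1=e^BL(f,d^qz)$, where $f$ depends only on $z$ and $f(0)=0$.
\end{itemize}
In dimension $m$, any two integrable germs of the same type $k\ne q$ are equivalent. The equivalence classes of integrable germs of type $q$ correspond bijectively, through
\[
D\longmapsto\pi=f(z)\,\frac{\partial}{\partial z^1}\wedge\cdots\wedge\frac{\partial}{\partial z^q},
\]
to the diffeomorphism classes of germs of $q$-vector fields on $(\R^q,0)$ that vanish at $0$.
\end{theorem}

\begin{proof}
The models (I) are integrable by Proposition~\ref{prop:regular}. The models (II) satisfy \eqref{c1}--\eqref{c3} for every function $f(z)$, so they are integrable as well.

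Conversely, let $D$ be integrable and apply Theorem~\ref{thm:split}. The Lagrangian subbundle $e^{-B}D_1=\pr^!L_0$ contains $F\oplus0$, where $F=\operatorname{span}\{\partial/\partial u^a\}$. If $k\ne q$, the type is constant near $x_0$, by Theorem~\ref{thm:type} and because type $0$ is an open condition. Then $\Delta=F$, and hence $e^{-B}D_1=D_1(F)$. If $k=q$, Lemma~\ref{lem:onefunction} gives $e^{-B}D_1=L(f,d^qz)$. This bundle is invariant under translations in $u$, and by uniqueness so is $f$.

It remains to classify the germs of type $q$. Their transverse factor is the subbundle $L_\pi:=L(f,d^qz)$ over $\R^q$. For a diffeomorphism germ $\varphi$ and a function $c$, formula \eqref{model} gives, near $0$,
\[
\varphi^!L_\pi=L_{\varphi^*\pi},\qquad e^{c\,d^qz}L_\pi=L_{\pi/(1+cf)} .
\]
By Theorem~\ref{thm:split}, we only have to show that $\pi$ and $\pi/(1+cf)$ are diffeomorphic germs.

We use Moser's method. Let $f_t=f/(1+tcf)$ for $0\le t\le1$, and let $\pi_t$ be the $q$-vector field with coefficient $f_t$. Choose a vector field $Y$ with $\Div Y=-c$ and put $X_t=f_tY$. The coefficient of $\Lie_{X_t}\pi_t$ is
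\[
X_t(f_t)-f_t\Div X_t=-f_t^2\Div Y=cf_t^2=-\frac{\partial f_t}{\partial t}.
\]
Since $X_t(0)=0$, the flow $\varphi_t$ of $X_t$ fixes $0$ and is defined near $0$ for $0\le t\le1$. The last equation shows that $\varphi_t^*\pi_t$ is constant, so $\varphi_1^*\pi_1=\pi$.
\end{proof}

As a consequence we find all singularities of closed forms that a multi-Dirac structure can absorb. The corresponding question for two-forms was answered by \cite{Blohmann2017}.

\begin{corollary}\label{cor:removable}
Let $\Omega$ be a closed $q$-form on an open dense subset of $M$. Its graph extends to an integrable multi-Dirac structure on $M$ if and only if, near each point of $M$, either $\Omega$ extends smoothly or
\[
\Omega=\frac{dz^1\wedge\cdots\wedge dz^q}{f(z^1,\dots,z^q)}+B
\]
for a submersion $z$ to $\R^q$, a smooth function $f$ and a smooth closed form $B$.
\end{corollary}

\begin{proof}
An extension has rank $m$, so the condition is necessary by Theorems~\ref{thm:type} and~\ref{thm:local}. If the condition holds, the local extensions agree on a dense subset of each overlap. They therefore agree on the whole overlap.
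\end{proof}

\section{The Global Classification}

In view of Corollary~\ref{cor:removable}, the global problem resembles that of Mittag-Leffler: we prescribe the singular terms $d^qz/f(z)$ and ask for a structure that has them. We need a formulation that still makes sense when $f$ vanishes on an open set.

\paragraph{The Characteristic Line.}

For a Lagrangian subbundle $L$ of rank $m$, put
\[
\ell(L)_x=\{(g,\vartheta)\in\R\oplus\Lambda^qT_x^*M\mid \ii_v\vartheta=g\alpha\ \text{ for all }(v,\alpha)\in L_x\}.
\]
If $q$-forms act by $e^B(g,\vartheta)=(g,\vartheta+gB)$, then $\ell(e^BL)=e^B\ell(L)$. For $L_x=D_1(\Delta)$ we get $\R\oplus0$ in type $0$ and $0\oplus\Lambda^q\Delta^\circ$ in type $q$. Thus $\ell(L)$ is the kernel of a bundle map and has dimension one at each point. It is therefore a smooth line bundle, which we call the {\bfi characteristic line}. The line $\ell(L(f,\theta))$ is spanned by $(f,\theta)$.

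\begin{lemma}\label{lem:sameline}
If two Lagrangian subbundles $L$ and $L'$ of rank $m$ over an open set $U$ have the same characteristic line, then $L'=e^CL$ for some $C\in\Omega^q(U)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:stab}(a), the admissible values of $C$ at each point form an affine space. Local solutions can therefore be patched by a partition of unity. Off the common polar set we have $L=L'$.

Near a point of the polar set, write $L=e^BL(f,\theta)$ and $L'=e^{B'}L(f',\theta')$ by Theorem~\ref{thm:criterion}. After rescaling $(f',\theta')$, equality of the lines gives $f'=f$ and $\theta'=\theta+f(B-B')$. By Lemma~\ref{lem:decomp}, we can also write $\theta'=\theta+fC_0$, where $C_0$ is smooth and lies in $K_x$ wherever $f(x)=0$.

We claim that $e^{C_0}L(f,\theta)=L(f,\theta')$. Where $f\ne0$, both sides are the graph of $\theta'/f$. Where $f=0$, both sides are $D_1(\ker\theta)$, by Lemma~\ref{lem:stab}(a). So $C=B'+C_0-B$ is a local solution.
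\end{proof}

\paragraph{Polar Parts.}

\begin{definition}
Consider the line subbundles $\ell\subset\R\oplus\Lambda^qT^*M$ that are locally spanned by a section $e^C(f(z),d^qz)$, where $z$ is a submersion to $\R^q$, $f$ is a smooth function and $C$ is any smooth $q$-form. A {\bfi polar part} is an orbit $\cP$ of such line bundles under the action of $\Omega^q(M)$.
\end{definition}

The local condition is empty near points where the first component of $\ell$ is nonzero. By Theorem~\ref{thm:local}, every integrable $D$ of rank $m$ has a polar part, namely the orbit of $\ell(D_1)$.

Let $(g,\vartheta)$ be a local generator of some $\ell\in\cP$. The polar part determines the closed set $Z=\{g=0\}$. It also determines $\Delta$, which is $TM$ off $Z$ and $\ker\vartheta$ on $Z$, and hence the ideals $K_x$.

Let $\cK^\bullet\subset\Omega^\bullet(M)$ consist of the smooth forms that lie in $K_x$ at every point $x$. This condition is preserved by $\dd$, on $M$ or on any open subset. Indeed, such a form vanishes off $Z$, so its differential vanishes on the closure of the complement of $Z$. On the interior of $Z$, the ideal $K$ is locally generated by the closed forms $dz^{i_1}\wedge\cdots\wedge dz^{i_{q-1}}$. We may therefore define
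\[
H^\bullet_\Delta(M)=H^\bullet\big(\Omega(M)/\cK,\dd\big).
\]
If $Z$ is nowhere dense, then $\cK=0$ and $H_\Delta^\bullet(M)$ is the de Rham cohomology $H^\bullet(M)$.

We call two structures {\bfi cohomologous} if they are related by $e^B$ with $B$ exact.

\begin{theorem}\label{thm:global}
Every polar part $\cP$ determines a class $o(\cP)\in H^{q+1}_\Delta(M)$ with the following properties.
\begin{itemize}
\item[(1)] $\cP$ is the polar part of an integrable multi-Dirac structure if and only if $o(\cP)=0$.
\item[(2)] In that case $H^q_\Delta(M)$ acts freely and transitively, by gauge transformations, on the classes of cohomologous integrable structures with polar part $\cP$.
\end{itemize}
\end{theorem}

\begin{proof}
We first realize $\cP$ by a Lagrangian subbundle that need not be involutive. Choose $\ell\in\cP$ and an open cover $\{U_a\}$ such that $\ell|_{U_a}$ is spanned by $e^{C_a}(f_a(z_a),d^qz_a)$. Let $\{\rho_a\}$ be a subordinate partition of unity. The bundles $L_a=L(f_a(z_a),d^qz_a)$ are involutive by Theorem~\ref{thm:criterion}, and each $\tilde L_a=e^{C_a}L_a$ has characteristic line $\ell$.

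By Lemma~\ref{lem:sameline}, we have $\tilde L_b=e^{C_{ab}}\tilde L_a$ on $U_a\cap U_b$. By Lemma~\ref{lem:stab}(a), $C_{ab}$ vanishes off $Z$, and $C_{ac}-C_{bc}-C_{ab}$ takes values in $K$. Put $G_a=\sum_c\rho_cC_{ac}$ on $U_a$. Then $G_a-G_b-C_{ab}$ takes values in $K$, so the bundles $e^{G_a}\tilde L_a$ agree on overlaps. They define a Lagrangian subbundle $L$ over $M$ with
\[
L|_{U_a}=e^{B_a}L_a,\qquad B_a=C_a+G_a .
\]
Since $G_a$ vanishes off $Z$, we have $\ell(L)=\ell$. By Lemma~\ref{lem:sameline}, the Lagrangian subbundles of rank $m$ whose characteristic line belongs to $\cP$ are exactly the bundles $e^CL$ with $C\in\Omega^q(M)$. By Lemma~\ref{lem:stab}(a), $C$ is unique modulo $\cK^q$.

Next we define the obstruction. On overlaps, $L_b=e^{B_a-B_b}L_a$, and both $L_a$ and $L_b$ are involutive. By Lemma~\ref{lem:stab}(b), $\dd B_a-\dd B_b$ takes values in $K$. Hence the global form
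\[
H=\sum_a\rho_a\,\dd B_a
\]
differs from $\dd B_a$ on $U_a$ by a form with values in $K$. It follows that $\dd H\in\cK$, and we put $o(\cP)=[H]$. Other choices lead to a bundle $e^CL$ with local presentations $e^{B'_b}L'_b$, where the $L'_b$ are involutive. By the same lemma, $\dd B'_b-\dd B_a-\dd C$ takes values in $K$. So $H'-H-\dd C\in\cK$, and the class depends only on $\cP$.

Finally, Lemma~\ref{lem:stab}(b) applied on each $U_a$ shows that $e^CL$ is involutive if and only if
\[
\dd C+H\in\cK^{q+1}.
\]
This equation has a solution if and only if $o(\cP)=0$. Its solutions modulo $\cK^q$ then form an affine space over the cocycles of degree $q$ in $\Omega(M)/\cK$. Two of them give cohomologous structures exactly when they differ by a coboundary. Together with Theorem~\ref{thm:equiv}, this proves (1) and (2).
\end{proof}

If $Z$ is nowhere dense, then $\ell$ is spanned off $Z$ by $(1,\Omega)$ for some form $\Omega$. The form $\dd\Omega$ extends smoothly to $M$, and $o(\cP)$ is the de Rham class of the extension. We show in \S7 that it can be nonzero.

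The structures of rank different from $m$ are regular by Theorem~\ref{thm:type}. By Lemma~\ref{lem:straighten} and a partition of unity, each of them is globally of the form $e^BD_1(\Delta)$. By Lemma~\ref{lem:stab} and Proposition~\ref{prop:regular}, the integrable ones are classified, up to exact gauge transformations, by the foliation $\Delta$ and the class $[B]\in H^q_\Delta(M)$, with $H_\Delta$ defined by the same formula. This restates Zambon's theorem. With Theorem~\ref{thm:global}, it accounts for every integrable multi-Dirac structure on $M$.

\paragraph{Simple Poles.}

An integrable structure of rank $m$ has {\bfi simple poles} if $\dd g\ne0$ along $Z$ for the local generators $(g,\vartheta)$ of its characteristic line. Then $Z$ is a hypersurface, closed as a subset of $M$. We define the {\bfi residue} $\sigma\in\Omega^{q-1}(Z)$ by
\[
\sigma=\frac{\ii_N\vartheta}{\dd g(N)}\bigg|_{TZ},
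\]
where $N$ is any vector transverse to $Z$. Rescaling $(g,\vartheta)$ does not change this expression.

In the normal form (II) we can take $g=f$ and write $d^qz=\dd f\wedge\tilde\sigma$, where $\tilde\sigma$ is a form in the variables $z$. Then $\vartheta=\dd f\wedge\tilde\sigma$ at the points of $Z$. So $\vartheta|_{TZ}=0$ and $\sigma=\tilde\sigma|_{TZ}$, whatever the choice of $N$. Locally, $\sigma$ is thus the pullback under a submersion of a volume form on $\{f=0\}\subset\R^q$. In particular it is closed, decomposable and nowhere zero.

\begin{theorem}\label{thm:simple}
The classes of cohomologous integrable multi-Dirac structures with simple poles correspond bijectively to the triples $(Z,\sigma,\kappa)$, where
\begin{itemize}
\item[(1)] $Z$ is an embedded hypersurface, closed in $M$ and possibly empty;
\item[(2)] $\sigma$ is a closed, nowhere vanishing, pointwise decomposable $(q-1)$-form on $Z$;
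\item[(3)] $\kappa\in H^q(M)$.
\end{itemize}
If the structure is the graph of $\Omega$ over $M\setminus Z$, then $\kappa$ is the class of the Cauchy principal value of $\Omega$, which is a closed current.
\end{theorem}

\begin{proof}
Fix $(Z,\sigma)$. Choose a tubular neighborhood $\varpi:U\to Z$ and a metric on the normal bundle, so that a linear fiber coordinate $t$ is defined up to sign. Let $\chi$ be a function on $M$ with support in $U$ and equal to $1$ near $Z$. On $M\setminus Z$ put
\[
\Omega_0=\dd\big(\chi\log|t|\ \varpi^*\sigma\big).
\]
Near $Z$ this equals $\dd t\wedge\varpi^*\sigma/t$, so its graph extends across $Z$ as $L(t,\dd t\wedge\varpi^*\sigma)$. The extension is involutive by density. It has simple poles, with polar set $Z$ and residue $\sigma$, and so has its gauge transform by any closed form.

Now take any integrable structure with simple poles and these data, and let $\Omega$ be its form on $M\setminus Z$. Near a point of $Z$ its characteristic line has a generator $(t,\vartheta)$, and $\Omega=\vartheta/t$. The forms $\vartheta$ and $\dd t\wedge\varpi^*\sigma$ both restrict to zero on $TZ$, and their contractions with $\partial_t$ both restrict to $\sigma$. They therefore agree at the points of $Z$, so their difference is $t$ times a smooth form. Hence $\Omega=\Omega_0+C$ for a unique smooth closed form $C$ on $M$. The classes of cohomologous structures with data $(Z,\sigma)$ are thus parametrized by $[C]\in H^q(M)$.

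The principal value of $1/t$ is the distributional derivative of $\log|t|$. So the principal value of $\Omega_0$ is an exact current, and that of $\Omega$ is closed with class $[C]$.
\end{proof}

When $m=q$ and $M$ is closed and oriented, the integrals of $\sigma$ and $\kappa$ correspond to the modular periods and the regularized volume of \cite{MT2004}. When $m>q$, the residue also defines a foliation of $Z$ with leaves of dimension $m-q$ and an invariant transverse volume.

\section{Lagrange-Dirac Field Theories}

The normal forms make the field equations of any integrable multi-Dirac structure explicit.

\paragraph{The Field Equations.}

Let $X$ be a manifold of dimension $n+1$ with volume form $\eta$, and let $E$ be a function on $M$. For a map $\psi:X\to M$, let $\cX_\psi$ be the image under $T\psi$ of the $(n+1)$-vector on which $\eta$ takes the value $1$. As in \cite{VYM2010}, the {\bfi Lagrange-Dirac equation} is
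\begin{equation}\label{LD}
\big(\cX_\psi,(-1)^{n+2}\dd E\big)\in D_{n+1}\quad\text{along }\psi .
\end{equation}
In their setting $M$ fibers over $X$ and $\psi$ is a section, but we do not need this.

\paragraph{The Hamilton-Pontryagin Action.}

In a chart as in Theorem~\ref{thm:local}, write $B=-\dd\Theta$ and consider the action
\[
S(\psi)=\int\big(\psi^*\Theta-(E\circ\psi)\,\eta\big).
\]
For compactly supported variations, its variational derivative along a coordinate $\xi$ of $M$ is given by
\begin{equation}\label{varder}
\frac{\delta S}{\delta\xi}\,\eta=-\psi^*\big(\ii_{\partial/\partial\xi}B\big)-\frac{\partial E}{\partial\xi}\,\eta .
\end{equation}

\begin{theorem}\label{thm:field}
Let $D$ be integrable and let $\psi$ take values in such a chart. Then \eqref{LD} holds if and only if $\delta S/\delta u^a=0$ for all $a$ and, in addition,
\begin{align*}
\psi^*\big(dz^{i_1}\wedge\cdots\wedge dz^{i_{n+1}}\big)&=0&&\text{for all $i_1,\dots,i_{n+1}$, in case (I)},\\
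\psi^*\big(\ii_{\partial/\partial z^i}d^qz\big)&=(f\circ\psi)\,\frac{\delta S}{\delta z^i}\,\eta&&\text{for all $i$, in case (II)}.
\end{align*}
\end{theorem}

\begin{proof}
Since $D_{n+1}=D_1^{\perp,n+1}$, equation \eqref{LD} says that $\psi^*\alpha+\dd E(v)\,\eta=0$ for all $(v,\alpha)\in D_1$ along $\psi$. Write $(v,\alpha)=e^B(v,\alpha_0)$. By \eqref{varder}, the condition becomes
\[
\psi^*\alpha_0=\sum_\xi d\xi(v)\,\frac{\delta S}{\delta\xi}\,\eta .
\]
The bundle $e^{-B}D_1$ is spanned by the sections $(\partial/\partial u^a,0)$ together with $(0,dz^{i_1}\wedge\cdots\wedge dz^{i_{n+1}})$ in case (I), or with $(f\,\partial/\partial z^i,\ii_{\partial/\partial z^i}d^qz)$ in case (II). Substituting these sections gives the equations.
\end{proof}

In type $0$ there are no variables $z$, and the solutions are the critical points of $S$. For the canonical structure, $S$ is the Hamilton-Pontryagin action of \cite{VYM2010}. In general the equations along $u$ remain variational, and the transverse equations are either a rank constraint or a system of Nambu type.

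\section{Examples}

The first two examples concern field theory. The last two show that the global theory has features that are absent when $m=q$.

\paragraph{Example: The Canonical Structure at Infinite Energy.}

Let $Y\to X$ be a configuration bundle. In the usual coordinates $(x^\mu,y^A,p_A^\mu,p)$, the canonical multisymplectic form on the dual jet bundle is
\[
\Omega=dy^A\wedge dp_A^\mu\wedge d^nx_\mu-dp\wedge d^{n+1}x .
\]
The lines on which only $p$ varies are the fibers of an affine bundle. Complete each of them to a projective line, with coordinate $w=1/p$ at infinity. Then
\[
\Omega=\frac{dw\wedge d^{n+1}x}{w^2}+dy^A\wedge dp_A^\mu\wedge d^nx_\mu .
\]
This is the form in Corollary~\ref{cor:removable}, with $z=(w,x^1,\dots,x^{n+1})$ and $f=w^2$. So the canonical multi-Dirac structure extends to an integrable structure on the completed bundle. The extension is not regular, since its type jumps from $0$ to $n+2$ at $p=\infty$. The same formulas apply on the Pontryagin bundle.

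\paragraph{Example: A Solution That Crosses the Polar Set.}

Take $n=1$, $M=\R^3$, $D_1=L(z^1,d^3z)$ and $E=-z^3$, with $X=\R^2$ and $\eta=dx^1\wedge dx^2$. The equations of Theorem~\ref{thm:field} read
\[
\psi^*(dz^1\wedge dz^2)=(z^1\circ\psi)\,\eta,\qquad \psi^*(dz^1\wedge dz^3)=\psi^*(dz^2\wedge dz^3)=0 .
\]
The map $\psi(x^1,x^2)=(x^1,x^1x^2,0)$ is a solution, and it passes through $Z=\{z^1=0\}$ from one open leaf to the other. Unlike the trajectories of a Poisson system, fields are not confined to leaves.

\paragraph{Example: An Obstructed Polar Part.}

On $\R^q$, let $a_1=1/2$ and $a_i=1/(2n+2)$ for $i\ge2$, and put
\[
h(z)=(z^1)^2+\sum_{i=2}^q(z^i)^{2n+2},\qquad V=\sum_{i=1}^qa_iz^i\frac{\partial}{\partial z^i}.
\]
Then $V(h)=h$ and $\Div V=1$. So $V$ preserves $d^qz/h$, and the form $\nu=\ii_Vd^qz/h$ is closed. On $S^1\times\R^q$, with $s\in S^1=\R/\mathbb Z$, define
\begin{equation}\label{omegaplus}
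\theta=d^qz+ds\wedge\ii_Vd^qz,\qquad \Omega_+=\frac{\theta}{h}=(\dd\log h+ds)\wedge\nu\quad(z\ne0).
\end{equation}
The local functions $\tilde z^i=e^{a_is}z^i$ satisfy $(h(\tilde z),d^q\tilde z)=e^s(h(z),\theta)$. Hence $L(h,\theta)$ is an integrable structure with polar set $Z=S^1\times\{0\}$.

Regard $\R^q$ as a chart of $S^q$ and let $M=S^1\times S^q$. Let $\chi(z)$ have compact support and equal $1$ near $0$. The line spanned by $(h,\chi\theta)$ extends to $M$ as the span of $(1,0)$, and it defines a polar part $\cP$. We claim that $o(\cP)\ne0$.

Otherwise there is a smooth form $C$ on $M$ such that $\chi\Omega_++C$ is closed on $M\setminus Z$. The hypersurface $\Sigma_\epsilon=S^1\times\{h=\epsilon\}$ bounds a compact region in $M\setminus Z$, so $\int_{\Sigma_\epsilon}(\chi\Omega_++C)=0$. By Stokes' theorem on $S^1\times\{h\le\epsilon\}$, the integral of $C$ tends to $0$ with $\epsilon$. However, for small $\epsilon$,
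\[
\bigg|\int_{\Sigma_\epsilon}\chi\Omega_+\bigg|=\bigg|\int_{h=\epsilon}\nu\bigg|=\frac{\operatorname{vol}\{h\le\epsilon\}}{\epsilon}=\operatorname{vol}\{h\le1\}>0 .
\]
This is a contradiction. So in every degree there is a polar part that is realized on a neighborhood of $Z$ but not on $M$.

\paragraph{Example: Persistent Degenerate Poles.}

When $m=q$, every line subbundle of $\R\oplus\Lambda^qT^*M$ is the characteristic line of an integrable structure, given in terms of a generator $(g,\vartheta)$ by $\{(gv,\ii_v\vartheta)\mid v\in TM\}$. Simple poles are then dense, by transversality. One dimension higher this fails. The mechanism is the vanishing of inverse Jacobi multipliers on attracting cycles, studied by \cite{BeGi2003} and \cite{GGLM2021}.

\begin{proposition}
For each $n\ge1$ there is a closed manifold of dimension $q+1$ with an integrable multi-Dirac structure $D$ of rank $q+1$, such that every integrable structure sufficiently $C^1$-close to $D$ has a pole that is not simple.
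\end{proposition}

\begin{proof}
The flow of $V$ identifies $\R^q\setminus\{0\}$ with $\R\times\{h=1\}$, the first coordinate being $\tau=\log h$. Glue two copies of $\R^q$ along $\R^q\setminus\{0\}$ by $\tau\mapsto-\tau$, to obtain a closed manifold $N$. Since $\ii_V\nu=0$ and $\dd\nu=0$, the gluing map preserves $\nu$. In the second chart, the form \eqref{omegaplus} therefore reads $-(\dd\log h-ds)\wedge\nu$, which is $-\Omega_+$ with $s$ replaced by $-s$. So the graph of $\Omega_+$ extends to an integrable structure $D$ on $S^1\times N$.

Let $D'$ be integrable and $C^1$-close to $D$, as a section of the Grassmann bundle of $P_1$. The line $\ell(D_1')$ is the one-dimensional kernel of a bundle map built from a frame of $D_1'$, so it is $C^1$-close to $\ell(D_1)$. Over $S^1\times\{|z|\le1\}$ in the first chart, it has a generator $(g,\vartheta)$ that is $C^1$-close to $(h,\theta)$ and satisfies $\vartheta(\partial_{z^1},\dots,\partial_{z^q})=1$. Write $\vartheta=\ii_W(ds\wedge d^qz)$. Then $ds(W)=1$, and $W$ is $C^1$-close to $\partial_s-V$.

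The identity $g\,\dd\vartheta=\dd g\wedge\vartheta$ holds where $g\ne0$, because $\vartheta/g$ is closed. It holds trivially on the interior of $\{g=0\}$, and hence everywhere. In terms of $W$ it reads
\begin{equation}\label{jacobi}
W(g)=g\Div W .
\end{equation}
The return map $R$ of $W$ on $\{s=0,\ |z|\le1/2\}$ is $C^1$-close to $z\mapsto(e^{-a_i}z^i)_i$, so it is a contraction of this ball. Let $z_*$ be its fixed point and $A=T_{z_*}R$. The eigenvalues of $A$ have moduli in $(0,1)$. Integrating \eqref{jacobi} along orbits gives
\[
g(0,R(z))=\det(T_zR)\,g(0,z).
\]
Since $\det A\ne1$, we have $g(0,z_*)=0$. Differentiating at $z_*$ then gives $d_zg\circ A=(\det A)\,d_zg$. But $|\det A|$ is smaller than the modulus of every eigenvalue of $A$, so $d_zg=0$ at $(0,z_*)$. By \eqref{jacobi}, $W(g)$ also vanishes there. Thus $g=0$ and $\dd g=0$ at $(0,z_*)$.
\end{proof}

\section{Conclusions and Future Work}

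In degree at least two, a multi-Dirac structure can change type in only one way, and an integrable one does so through a pole $d^qz/f(z)$ in $q=n+2$ transverse variables. This allowed us to extend the integrability theorem of \cite{VYM2010} and the regular theory of \cite{Zambon2012} to all multi-Dirac structures, and to classify them locally and globally up to gauge transformations. Two questions remain open here.

\paragraph{Weakly Lagrangian Structures.}

Theorem~\ref{thm:split} reduces the local study of the structures of \cite{BMR2019} to that of isotropic germs whose characteristic distribution vanishes at a point. The rank count in Theorem~\ref{thm:type} does not apply to these germs, and we have not classified them.

\paragraph{Stable Singularities.}

By the last example, the dynamics along the leaves can make a degenerate pole persist. It would be interesting to know which polar parts are stable on a closed manifold of dimension $m>q$.

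\appendix
\section{Generalities about Isotropic Subspaces and Decomposable Forms}\label{app}

\subsection{Proof of Lemma~\ref{lem:straighten}}

Choose one-forms $\varepsilon^a$ with $\varepsilon^a(v_b)=\delta^a_b$. We remove the forms $\alpha_a$ one at a time by gauge transformations. Suppose that $\alpha_1=\dots=\alpha_{j-1}=0$. Isotropy gives $\ii_{v_a}\alpha_j=0$ for all $a\le j$. So $B_j=\varepsilon^j\wedge\alpha_j$ satisfies $\ii_{v_j}B_j=\alpha_j$, and $\ii_{v_a}B_j=0$ for $a<j$. After applying $e^{-B_j}$, which preserves isotropy, we have $\alpha_1=\dots=\alpha_j=0$. The sum of the forms $B_j$ is the required $B$. \qed

\subsection{Proof of Lemma~\ref{lem:linear}}

Let $k=0$ or $k\ge q-1$, and let $r+s\le q$. An element $(\cX,\alpha)$ of degree $r$ is orthogonal to $D_s(\Delta)$ if and only if
\[
\ii_\cY\alpha=0\ \text{ for all }\cY\in\Delta\wedge\Lambda^{s-1}T,\qquad \ii_\cX\beta=0\ \text{ for all }\beta\in\Lambda^{q-s}\Delta^\circ .
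\]
Since $s\le q-r$, the first condition means $\alpha\in\Lambda^{q-r}\Delta^\circ$. If $k=0$, the second condition is empty. If $k\ge q-1$, then $r\le q-s\le k$, and the second condition means that the image of $\cX$ in $\Lambda^r(T/\Delta)$ is zero. In either case it is equivalent to $\cX\in\Delta\wedge\Lambda^{r-1}T$. As $e^B$ preserves the pairings, this proves the orthogonality relations. In particular, $e^BD_1(\Delta)$ is Lagrangian.

Conversely, let $L$ be Lagrangian with projection $\Delta$. By Lemma~\ref{lem:straighten}, some $e^{-B}L$ contains $\Delta\oplus0$. By isotropy, $e^{-B}L$ is then contained in the isotropic space $D_1(\Delta)$. Being Lagrangian, it equals that space. If $0<k<q-1$, then $D_1(\Delta)=\Delta\oplus0$ is properly contained in the isotropic space $T\oplus0$, so it is not Lagrangian. \qed

\subsection{Decomposable Forms}

\begin{lemma}\label{lem:decomp}
Let $\theta$ and $\theta'$ be nowhere vanishing, pointwise decomposable $q$-forms such that $\theta'-\theta$ is $f$ times a smooth form, and let $f(x_0)=0$. Then near $x_0$ we have $\theta'=\theta+fC_0$, where $C_0$ is smooth and lies in $\Lambda^{q-1}(\ker\theta)^\circ\wedge T^*M$ at every zero of $f$.
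\end{lemma}

\begin{proof}
Choose local vector fields $X_1,\dots,X_q$ with $\theta(X_1,\dots,X_q)=1$. Then $\theta'(X_1,\dots,X_q)=1+fc$ with $c$ smooth, and this is nonzero near $x_0$. Define one-forms by
\[
\theta^i(v)=\theta(X_1,\dots,v,\dots,X_q),\qquad \theta'^{\,i}(v)=\frac{\theta'(X_1,\dots,v,\dots,X_q)}{1+fc},
\]
with $v$ in the $i$-th slot. They are the frames of $(\ker\theta)^\circ$ and $(\ker\theta')^\circ$ dual to the $X_i$. Therefore
\[
\theta=\theta^1\wedge\cdots\wedge\theta^q,\qquad \theta'=(1+fc)\,\theta'^{\,1}\wedge\cdots\wedge\theta'^{\,q}.
\]
By hypothesis, $\theta'^{\,i}=\theta^i+f\gamma^i$ with $\gamma^i$ smooth. Expanding the product gives $\theta'=\theta+fC_0$ with
\[
C_0=c\,\theta+\sum_{i=1}^q\theta^1\wedge\cdots\wedge\theta^{i-1}\wedge\gamma^i\wedge\theta^{i+1}\wedge\cdots\wedge\theta^q+fC_1
\]
for a smooth form $C_1$. This $C_0$ has the required property.
\end{proof}

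\end{document}
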